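\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Expl}[Thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\del}{\delta}
\newcommand{\Del}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gam}{\Gamma}
\newcommand{\gam}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\Om}{\Omega}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\newcommand{\sig}{\sigma}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subset}

\title{Flats in spaces with nonexpansive geodesic bicombings}
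\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Descombes and Lang proved the Flat Plane Theorem and the Flat Torus Theorem
for metric spaces with a consistent and convex selection of geodesics.
We show that convexity is not needed. It suffices that two selected geodesics
are never farther apart than the larger of the distances between their
endpoints, and the constant $1$ implicit in this condition is optimal.
Neither consistency nor equivariance is assumed, and virtually abelian groups
are allowed. We also show that, in contrast to the $\CAT(0)$ case, the Flat
Torus Theorem fails for semi-simple actions, and we determine the norms
for which a common point of minimal displacement guarantees an invariant flat.
\end{abstract}


\section{Introduction}

Flat subspaces in spaces of nonpositive curvature are usually produced by
convexity. A bounded convex function on the line is constant, and so
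approximate flatness on large scales can be promoted to exact flatness.
This works in $\CAT(0)$ spaces~\cite{BriH}, in Busemann
spaces~\cite{Bow,Kle}, and, as Descombes and Lang showed in~\cite{DesL},
in spaces where the distance is convex only along a distinguished family of
geodesics. In the theory of combings one asks for much less, namely that
distinguished paths with nearby endpoints stay close to each other.
The aim of this paper is to show that a condition of the second kind, with
the best possible constant, already yields isometrically embedded flats.

By a {\em bicombing} on a metric space $X = (X,d)$ we mean a map
$\sig \colon X \times X \times [0,1] \to X$ such that every
$\sig_{xy} := \sig(x,y,\cdot)$ is a constant speed geodesic from $x$ to $y$.
It is {\em reversible} if $\sig_{yx}(t) = \sig_{xy}(1-t)$, and
{\em consistent} if subsegments of the selected geodesics are again selected.
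All bicombings in~\cite{DesL} are reversible and {\em conical}, that is,
\begin{equation} \label{eq:conical}
d(\sig_{xy}(t),\sig_{x'y'}(t)) \le (1-t)\,d(x,x') + t\,d(y,y').
\end{equation}
We replace this by the fellow traveller property
\begin{equation} \label{eq:max}
d(\sig_{xy}(t),\sig_{x'y'}(t)) \le \max\{d(x,x'),d(y,y')\}
\end{equation}
for all $x,y,x',y' \in X$ and $t \in [0,1]$, and we call a bicombing
satisfying~\eqref{eq:max} {\em nonexpansive}. This is the case $p = \infty$
of the $p$-Busemann condition of Kell~\cite{Kel}, imposed on the selected
geodesics only. It is strictly weaker than~\eqref{eq:conical}, even for
manifolds. For instance, it holds on the universal cover of a closed
hyperbolic surface for all sufficiently small Finsler perturbations of the
metric (Example~\ref{Expl:finsler}), whereas by a theorem of Ivanov and
Lytchak~\cite{IvaL} only the Riemannian ones admit a conical bicombing.

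The first theorem extends Gromov's hyperbolicity criterion~\cite{Gro},
proved for $\CAT(0)$ spaces in~\cite{Bri}, for Busemann spaces in~\cite{Bow},
and for consistent conical bicombings in Theorem~1.1 of~\cite{DesL}.
The strongest previous version, including the statement on quasi-flats,
is due to Descombes~\cite{Des} and holds for all conical bicombings;
it generalizes results from~\cite{AndS,Kle}.

\begin{Thm}[Flat plane] \label{Thm:plane}
Suppose that $X$ is a proper metric space with cocompact isometry group that
admits a nonexpansive bicombing. If $X$ is not Gromov hyperbolic, then some
normed plane embeds isometrically into $X$, and conversely. Furthermore,
if\/ $\R^n$ embeds quasi-isometrically into $X$, then some $n$-dimensional
normed space embeds isometrically into $X$.
\end{Thm}

We deduce this from Theorem~\ref{Thm:finite}, which needs neither properness
nor cocompactness.

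The second theorem concerns flat tori. It goes back to~\cite{GroW,LawY} for
manifolds, see Chap.~II.7 in~\cite{BriH} for $\CAT(0)$ spaces and~\cite{Bow}
for Busemann spaces. Theorem~1.2 in~\cite{DesL} treats free abelian groups
and requires a bicombing that is conical, reversible, consistent, and
equivariant under the ambient group. We need only~\eqref{eq:max}.

\begin{Thm}[Flat torus] \label{Thm:torus}
Suppose that $X$ is a proper metric space that admits a nonexpansive
bicombing, and that a group\/ $\Gam$ acts properly and cocompactly by
isometries on $X$. Let $H \sub \Gam$ be a subgroup with a normal subgroup
$A \cong \Z^n$ of finite index, $n \ge 1$. Then there is an $H$-invariant
subset of $X$, isometric to an $n$-dimensional normed space, on which $A$
acts as a lattice of translations.
\end{Thm}

In particular, this covers conical bicombings that are not consistent.
For these, it was left open in~\cite{DesL} whether $A$ preserves a flat;
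results on the undistortedness of abelian subgroups were obtained
in~\cite{AbbHPZ}. Both theorems become false if the right hand side
of~\eqref{eq:max} is multiplied by any constant greater than~$1$
(Example~\ref{Expl:constant}).

In a $\CAT(0)$ space no ambient group $\Gam$ is needed: every proper action
of $\Z^n$ by semi-simple isometries preserves a flat. It is natural to ask for
the same here. We show that this fails even for the bicombings of~\cite{DesL},
and that the obstruction is arithmetic. Let $\|\cdot\|$ be a norm on $\R^n$.
We say that an isometric action $a \mapsto \alpha_a$ of $\Z^n$ on $X$ is of
{\em type} $\|\cdot\|$ if there is a point $x \in X$ with
$d(x,\alpha_a x) = \|a\|$ for all $a \in \Z^n$. Such an action is proper,
and $x$ minimizes the displacement of all $\alpha_a$ simultaneously, so these
isometries are semi-simple. A map $f \colon \R^n \to X$ is {\em equivariant}
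if $f(p+a) = \alpha_a f(p)$ for all $p \in \R^n$ and $a \in \Z^n$.

\begin{Thm}[Semi-simple actions] \label{Thm:semi-simple}
Let $\|\cdot\|$ be a norm on $\R^n$ with unit ball $B$.
\begin{enumerate}
\item[\rm (1)]
If $B$ is a polytope whose vertices are real multiples of integer vectors,
then for every action of type $\|\cdot\|$ on a proper metric space $X$ with
a nonexpansive bicombing there is an equivariant isometric embedding
$(\R^n,\|\cdot\|) \to X$.
\item[\rm (2)]
For every other norm there is an action of type $\|\cdot\|$ with no such
embedding. The space $X$ can be chosen to be proper, homogeneous, and
homeomorphic to $\R^{n+2}$, with a reversible and consistent conical
bicombing that is equivariant under the action.
\end{enumerate}
\end{Thm}

We fix some terminology. A metric space is {\em proper} if its closed balls
are compact, and an action on such a space is {\em proper} if, for every
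bounded set $C$, only finitely many group elements $\gam$ satisfy
$\gam C \cap C \ne \emptyset$. An isometry $\gam$ {\em preserves} $\sig$ if
$\gam \circ \sig_{xy} = \sig_{\gam(x)\gam(y)}$ for all $x,y$; if all elements
of a group do so, $\sig$ is {\em equivariant}. Taking $x' = y' = z$
in~\eqref{eq:max} gives
\begin{equation} \label{eq:ball}
d(z,\sig_{xy}(t)) \le \max\{d(z,x),d(z,y)\},
\end{equation}
so closed balls are convex with respect to any nonexpansive bicombing.
The standard basis of $\Z^n$ is denoted by $b_1,\ldots,b_n$.

The proofs in~\cite{DesL,Des} average maps by means of the barycenters of
Es-Sahib and Heinich~\cite{EsSH}. This tool is not available to us, since
contracting barycenter maps exist only in the presence of a conical bicombing
(see Sect.~2 in~\cite{Bas}). In Sect.~\ref{Sect:averaging} we replace it by
an operation built from two midpoints, which transfers a Lipschitz bound from
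one scale to half that scale without loss.
Sect.~\ref{Sect:planes} contains the proof of Theorem~\ref{Thm:plane} and the
two examples mentioned above. In Sect.~\ref{Sect:fixed} we use a fixed point
argument to make the bicombing equivariant under $\Z^n$.
Theorems~\ref{Thm:torus} and~\ref{Thm:semi-simple} are proved in
Sects.~\ref{Sect:tori} and~\ref{Sect:semi-simple}.

Two questions are not settled here. We do not know whether~\eqref{eq:max} for
$x = x'$ alone implies Theorem~\ref{Thm:plane}. Nor do we know whether, with a
constant greater than $1$ in~\eqref{eq:max}, a proper cocompact non-hyperbolic
space must still contain a quasi-isometrically embedded plane.


\section{Midpoint averaging} \label{Sect:averaging}

We first make the bicombing reversible. The construction is that of
Descombes~\cite{Des} and of Basso and Miesch~\cite{BasM} for conical
bicombings; we check that it needs only~\eqref{eq:max}.

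\begin{Lem} \label{Lem:reversible}
If a metric space has a nonexpansive bicombing, then its completion has a
reversible nonexpansive bicombing.
\end{Lem}

\begin{proof}
By~\eqref{eq:max}, the bicombing extends to a nonexpansive bicombing $\sig$
on the completion $X$. For $x,y \in X$ put $x_0 := x$, $y_0 := y$, and
\[
x_{i+1} := \sig(x_i,y_i,\tfrac12), \quad y_{i+1} := \sig(y_i,x_i,\tfrac12).
\]
The point $y_{i+1}$ is at distance $\frac12 d(x_i,y_i)$ from both $x_i$ and
$y_i$, so $d(x_{i+1},y_{i+1}) \le \frac12 d(x_i,y_i)$ by~\eqref{eq:ball}.
Hence the two sequences converge to a common limit $\mu(x,y)$. Clearly
$\mu(x,y) = \mu(y,x)$ and $\mu(x,x) = x$, and induction on $i$ gives
$d(\mu(x,y),\mu(x',y')) \le \max\{d(x,x'),d(y,y')\}$. Now put
$\tilde\sig_{xy}(t) := \mu(\sig_{xy}(t),\sig_{yx}(1-t))$. This is a
$d(x,y)$-Lipschitz curve from $x$ to $y$ on $[0,1]$, hence a constant speed
geodesic, and $\tilde\sig$ is reversible and nonexpansive.
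\end{proof}

Let $V$ be a real vector space. For a map $F$ from a subset of $V$ into $X$
and a vector $u \in V$ we write
\[
D(F,u) := \sup_p d(F(p),F(p+u)) \in [0,\infty],
\]
where $p$ ranges over all points such that $p$ and $p+u$ lie in the domain
of $F$. The following result is the basis for all three theorems.

\begin{Prop} \label{Prop:averaging}
Let $X$ be a metric space with a reversible nonexpansive bicombing $\sig$.
Let $u_1,\ldots,u_r \in V$, let $M$ be a power of $2$, and put
\[
K := \{t_1u_1 + \dots + t_ru_r : |t_1|,\ldots,|t_r| \le M\}.
\]
Then for every $\Om \sub V$ and every map $F \colon \Om + K \to X$ there is
a map $F' \colon \Om \to X$ with the following properties:
\begin{enumerate}
\item[\rm (1)]
$D(F',u_i) \le \frac1M\, D(F,Mu_i)$ for $i = 1,\ldots,r$;
\item[\rm (2)]
for $p \in \Om$, every closed ball containing $F(p+K)$ contains $F'(p)$;
\item[\rm (3)]
if\/ $\Om = V$, $a \in V$, and $\gam$ is an isometry preserving $\sig$ such
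that $F(\cdot + a) = \gam \circ F$, then $F'(\cdot + a) = \gam \circ F'$.
\end{enumerate}
\end{Prop}

\begin{proof}
Put $m(x,y) := \sig_{xy}(\frac12) = m(y,x)$. For $u \in V$, $\Om' \sub V$,
and a map $G \colon \Om' + [-u,u] \to X$, define $P_uG \colon \Om' \to X$ by
\[
P_uG(p) := m\bigl(G(p),\, m(G(p-u),G(p+u))\bigr).
\]
(The inner midpoint is analogous to the map $\phi_\gam$ in Sect.~5
of~\cite{DesL}.) Two applications of~\eqref{eq:max} show that
\begin{equation} \label{eq:keep}
D(P_uG,v) \le D(G,v) \quad \text{for all $v \in V$.}
\end{equation}
We claim that
\begin{equation} \label{eq:halve}
D(P_uG,u) \le \tfrac12\, D(G,2u).
\end{equation}
Let $p,p+u \in \Om'$, and put $x_j := G(p+ju)$ for $j = -1,0,1,2$.
Since $m$ is symmetric,
\[
P_uG(p) = m\bigl(x_0,m(x_{-1},x_1)\bigr), \quad
P_uG(p+u) = m\bigl(m(x_0,x_2),x_1\bigr).
\]
By~\eqref{eq:max}, the distance between these two points is at most
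\[
\max\{d(x_0,m(x_0,x_2)),\, d(m(x_{-1},x_1),x_1)\}
= \tfrac12 \max\{d(x_0,x_2),\, d(x_{-1},x_1)\}.
\]
This proves~\eqref{eq:halve}.

Now apply the operators $P_u$ successively for
\[
u = \tfrac{M}{2}u_1,\ \tfrac{M}{4}u_1,\ \ldots,\ u_1,\quad \ldots,\quad
\tfrac{M}{2}u_r,\ \tfrac{M}{4}u_r,\ \ldots,\ u_r.
\]
The sum of the corresponding segments $[-u,u]$ is contained in $K$, so,
starting from a restriction of $F$, we end with a map $F'$ on $\Om$.
By~\eqref{eq:halve}, the $i$th block of operators turns a bound for
$D(\cdot,Mu_i)$ into an $M$ times smaller bound for $D(\cdot,u_i)$.
By~\eqref{eq:keep}, the earlier blocks do not increase $D(\cdot,Mu_i)$ and
the later ones do not increase $D(\cdot,u_i)$. This gives~(1).
By~\eqref{eq:ball}, $P_uG(p)$ lies in every closed ball containing
$G(p + [-u,u])$, and~(2) follows by induction. Each $P_u$ preserves the
relation in~(3).
\end{proof}


\section{Flat planes} \label{Sect:planes}

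Let $(V,\|\cdot\|)$ be a finite-dimensional normed space, and let $B(R)$ be
its closed ball of radius $R$ around $0$. The {\em distortion} of a map
$\Phi$ from a subset of $V$ into $X$ is
$\sup_{p,q} \bigl| d(\Phi(p),\Phi(q)) - \|p-q\| \bigr|$.
We say that $V$ {\em embeds asymptotically} into $X$ if there are numbers
$R_k \to \infty$ and maps $\Phi_k \colon B(R_k) \to X$ with distortion
$o(R_k)$. This is the hypothesis of Theorem~1.1 in~\cite{Des}. As there, we
first improve the upper bound on distances and then find a good base point by
averaging.

\begin{Thm} \label{Thm:finite}
Let $X$ be any metric space with a nonexpansive bicombing, and suppose that
$V$ embeds asymptotically into $X$. Then every finite set $P \sub V$ admits
maps into $X$ of arbitrarily small distortion. If $X$ is proper and has
cocompact isometry group, then $V$ embeds isometrically into $X$.
\end{Thm}

\begin{proof}
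As $X$ is dense in its completion, we may assume by
Lemma~\ref{Lem:reversible} that the bicombing is reversible. Suppose that
$P$ has at least two points, and let $(x_i,y_i)$, $i = 1,\ldots,r$, be the
pairs of distinct points of $P$. Put
\[
u_i := y_i - x_i, \quad c := \sum_{i=1}^r \|u_i\| + \max_{x \in P}\|x\|.
\]
Fix $\eta > 0$ and an integer $L \ge 1$. For large $k$ there is a power $M$
of $2$ with $2cLM \le R_k < 4cLM$, and $\Phi := \Phi_k$ has distortion at
most $\eta M$. Let $N := LM$ and $\Om := B(cN)$. The set $K$ in
Proposition~\ref{Prop:averaging} lies in $B(cM)$, so $\Phi$ is defined on
$\Om + K$. We obtain a map $F \colon \Om \to X$ with
\[
D(F,u_i) \le \|u_i\| + \eta \quad \text{and} \quad
d(F(p),\Phi(p)) \le (c + \eta)M \quad \text{for $p \in \Om$.}
\]
By the second inequality, whenever $p,p + Nu_i \in \Om$,
\begin{equation} \label{eq:lower}
d(F(p),F(p+Nu_i)) \ge N\|u_i\| - (2c + 3\eta)M.
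\end{equation}

For $j \in \{0,\ldots,N-1\}^r$ let $q_j := j_1u_1 + \dots + j_ru_r$.
Then $q_j + P \sub \Om$, and
\[
\theta_i(j) := \|u_i\| + \eta - d(F(q_j + x_i),F(q_j + y_i)) \ge 0.
\]
Sum this over $j_i$, keeping the other entries of $j$ fixed. By the triangle
inequality and~\eqref{eq:lower}, the sum is at most $N\eta + (2c+3\eta)M$.
Hence the mean of $\theta_i$ over all $j$ is at most
$\del := \eta + (2c+3\eta)/L$, and there is a $j$ with
$\sum_i \theta_i(j) \le r\del$. For this $j$, the map $x \mapsto F(q_j + x)$
has distortion at most $r\del$ on $P$. Since $r$ and $c$ depend only on $P$,
this is as small as we please.

For the last assertion, exhaust a countable dense subset of $V$ by finite sets
$P_1 \sub P_2 \sub \dots$ containing $0$, and choose maps
$f_l \colon P_l \to X$ with distortion at most $1/l$. After composing with
isometries, all $f_l(0)$ lie in one compact set. A subsequence converges
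pointwise to an isometric embedding of the dense subset, which extends to $V$.
\end{proof}

It remains to find normed spaces that embed asymptotically. This step is
standard; the use of integrals along Lipschitz loops is taken from
Wenger~\cite{Wen}. We need two known results. First, a geodesic metric space
is hyperbolic if and only if all its asymptotic cones are $\R$-trees
(see~\cite{Gro2} and Sect.~3 in~\cite{Dru}). Second, by Kirchheim's
theorem~\cite{Kir}, if $h$ is a Lipschitz map from an open subset of $\R^n$
into a metric space, then for almost every $p$ there is a seminorm
$\|\cdot\|_p$ on $\R^n$ such that
\begin{equation} \label{eq:md}
d(h(p+u),h(p+v)) = \|u-v\|_p + o(|u| + |v|) \quad (u,v \to 0).
\end{equation}

\begin{Lem} \label{Lem:asymptotic}
Let $X$ be a metric space with a nonexpansive bicombing. If $X$ is not
hyperbolic, then some normed plane embeds asymptotically into $X$. If\/ $\R^n$
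embeds quasi-isometrically into $X$, then some $n$-dimensional normed space
embeds asymptotically into $X$.
\end{Lem}

\begin{proof}
Let $Y$ be an asymptotic cone of $X$, that is, an ultralimit of spaces
$(X,\lam_k^{-1}d,o_k)$ with $\lam_k \to \infty$. Suppose that $h$ is a
Lipschitz map into $Y$ satisfying~\eqref{eq:md} at some point $p$ where
$\|\cdot\|_p$ is a norm. Then $(\R^n,\|\cdot\|_p)$ embeds asymptotically
into $X$. Indeed, given $\eps > 0$, choose $r > 0$ such that
$w \mapsto h(p+w)$ has distortion at most $\eps r$ on $B(r)$. Represent the
images of a finite $\eps r$-net in $B(r)$ by sequences in $X$. For suitable
arbitrarily large $k$, their $k$th terms define a map with distortion at most
$2\eps r\lam_k$ on an $\eps r\lam_k$-net in $B(r\lam_k)$. Composing with a
nearest point map to the net, we get a map on $B(r\lam_k)$ with distortion at
most $4\eps r\lam_k$.

A quasi-isometric embedding of $\R^n$ into $X$ induces a bi-Lipschitz
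embedding $h$ of $\R^n$ into an asymptotic cone. All seminorms $\|\cdot\|_p$
are then norms, and the second assertion follows.

If $X$ is not hyperbolic, some asymptotic cone $Y$ is not an $\R$-tree.
So $Y$ contains a geodesic triangle with a point $z$, on a side from $x$
to $y$, whose distance from the other two sides exceeds some $r > 0$.
Let $\xi \colon [0,1] \to Y$ be a Lipschitz loop based at $x$ that runs once
around this triangle. By~\eqref{eq:max}, the bicombing of $X$ induces a
nonexpansive bicombing $\sig$ on $Y$. Thus $h(s,t) := \sig(x,\xi(s),t)$ is
Lipschitz on $[0,1]^2$. It agrees with $\xi$ on one side of the square and
is constant on the other three. Put
\[
g_1 := d(x,h(\cdot)), \quad g_2 := \max\{0,\, r - d(z,h(\cdot))\}, \quad
g := (g_1,g_2).
\]
Green's formula for Lipschitz maps gives
\[
\biggl| \int_{[0,1]^2} \det dg \biggr|
= \biggl| \int_{\partial [0,1]^2} g_2\,dg_1 \biggr|
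= \int_{-r}^r (r - |s|)\,ds > 0.
\]
Hence there is a point $p$ at which~\eqref{eq:md} holds and $dg_p$ is
invertible. Since $|d(g_i)_p(u)| \le \|u\|_p$ for $i = 1,2$, the seminorm
$\|\cdot\|_p$ is a norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:plane}]
A normed plane is not hyperbolic, and the four point condition for
hyperbolicity passes to subsets. The remaining assertions follow from
Lemma~\ref{Lem:asymptotic} and Theorem~\ref{Thm:finite}.
\end{proof}

The next example shows that the constant $1$ in~\eqref{eq:max} cannot be
increased, in Theorem~\ref{Thm:plane} or in Theorem~\ref{Thm:torus}.

\begin{Expl} \label{Expl:constant}
Let $\eps > 0$ and $\phi(t) := t + \frac12 \sin t$, and let $X$ be $\R^2$
with the metric
\[
d(p,q) := |p-q| + \eps\,|\phi(p_1) - \phi(q_1)|,
\]
where $|\cdot|$ is the Euclidean norm. The geodesics of $X$ are precisely the
straight segments, so $X$ has a unique bicombing $\sig$, which is reversible
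and consistent. The group $2\pi\Z \times \Z$ acts properly and cocompactly by
isometries, and $X$ is not hyperbolic.

We have $\sig_{pq}(t) = (1-s)p + sq$, where $s = t$ if $p_1 = q_1$, and
where, for $p_1 < q_1$,
\[
(s-t)\,|q-p|
+ \eps\bigl(\phi((1-s)p_1 + sq_1) - (1-t)\phi(p_1) - t\phi(q_1)\bigr) = 0.
\]
As $0 < \phi' \le \frac32$, this gives $|s-t| \le \frac32\eps$. If $p$ and $q$
move with Euclidean speed at most $1$, then differentiating the equation
gives $|\dot s|\,|q-p| \le 6\eps$, so $\sig_{pq}(t)$ moves with Euclidean
speed at most $1 + 6\eps$. The case $p_1 > q_1$ is symmetric.
Thus~\eqref{eq:max} holds up to the factor $(1+6\eps)(1 + \frac32\eps)$.

An isometric embedding of a normed plane into $X$ would have closed image,
and open image by invariance of domain, so it would be onto. The affine lines
of the normed plane would then correspond to the straight lines of $X$, and
any three disjoint lines would cut all transversals in the same ratio.
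But the lines $p_1 = 0,\frac{\pi}{2},\pi$ cut a line of slope $\lam$ in two
segments of $d$-lengths
$\frac{\pi}{2}\sqrt{1+\lam^2} + \eps(\frac{\pi}{2} \pm \frac12)$, whose ratio
depends on $\lam$. So $X$ contains no normed plane.
\end{Expl}

We now exhibit spaces to which the results of~\cite{DesL,Des} do not apply.

\begin{Expl} \label{Expl:finsler}
Let $S$ be a closed oriented hyperbolic surface, and let $\ell$ be a smooth
reversible Finsler metric on $S$, sufficiently close to the hyperbolic metric
in the $C^\infty$ topology. Its flag curvature $\kappa$ lies in
$[-2,-\frac12]$, so by the Cartan--Hadamard theorem the universal cover $X$
has unique geodesics, which depend smoothly on their endpoints as long as
these are distinct (see~\cite{BaoCS} for the facts used here). We claim that
the resulting bicombing is nonexpansive.

Let $\xi$ be a unit speed geodesic, and complete $\dot\xi$ to a frame
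$(\dot\xi,\nu)$ that is orthonormal for the fundamental tensor $g_{\dot\xi}$.
The Jacobi fields along $\xi$ have the form $J = s\dot\xi + y\nu$ with
$s'' = 0$ and $y'' = -\kappa y$. For $w = (s,y) \in \R^2$ write
\[
\ell\bigl(s\dot\xi(t) + y\nu(t)\bigr)^2 = |w|^2 + E(t,w).
\]
The function $E$ is $2$-homogeneous in $w$, and both $E$ and its gradient
$\nabla E$ with respect to $w$ vanish for $y = 0$. For the hyperbolic metric,
$E = 0$. By compactness of the unit tangent bundle of $S$, the derivatives of
$E$ up to any fixed order are therefore uniformly small on $|w| = 1$.
By Taylor's theorem and homogeneity we may thus assume that, for $w \ne 0$,
\[
|E_{tt}| \le \tfrac14 y^2, \quad
|\nabla E|,\,|\nabla E_t| \le \tfrac14 |y|, \quad
|\nabla^2 E| \le \tfrac14.
\]
Wherever $J \ne 0$, it follows that
\begin{align*}
(\ell(J)^2)'' &= 2|w'|^2 - 2\kappa y^2 + E_{tt}
+ 2\langle \nabla E_t,w' \rangle + \nabla^2E(w',w') - \kappa y E_y \\
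&\ge 2|w'|^2 + y^2 - \tfrac14\bigl(3y^2 + 2|y||w'| + |w'|^2\bigr) \ge 0.
\end{align*}
Since $\ell(J)^2$ is of class $C^1$, it is convex, so on any interval
$\ell(J)$ is bounded by its values at the endpoints. Now let
$x_u := \sig_{xx'}(u)$ and $y_u := \sig_{yy'}(u)$. By a small perturbation we
may assume that $x_u \ne y_u$ for all $u$. The curve
$u \mapsto \sig(x_u,y_u,t)$ then has speed at most $\max\{d(x,x'),d(y,y')\}$,
which proves~\eqref{eq:max}.

If $X$ had a conical bicombing, it would be a Busemann space, as geodesics
are unique. By~\cite{IvaL}, a connected Finsler surface with this property is
Riemannian or locally isometric to a normed plane. Hence, for non-Riemannian
$\ell$, there is no conical bicombing on $X$. The products $X \times \R^k$
with the maximum metric are non-hyperbolic examples: they have nonexpansive
bicombings and proper cocompact actions of $\pi_1(S) \times \Z^k$, and a
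conical bicombing on them would project to one on $X$.
\end{Expl}


\section{Fixed points} \label{Sect:fixed}

To apply Proposition~\ref{Prop:averaging}(3) we need an equivariant
bicombing. We obtain it as a fixed point in the space of all reversible
nonexpansive bicombings. For conical bicombings, fixed point arguments on
such a space were introduced by Basso~\cite{Bas}. The following variant of
Schauder's theorem has the usual proof.

\begin{Lem} \label{Lem:schauder}
Let $(Z,\del)$ be a non-empty compact metric space with a continuous map
$c \colon Z \times Z \times [0,1] \to Z$ such that $c(x,y,0) = x$,
$c(x,y,1) = y$, and every closed ball containing $x$ and $y$ contains
$c(x,y,s)$ for all $s$. Then every continuous map $T \colon Z \to Z$ has a
fixed point.
\end{Lem}

\begin{proof}
Given $\eps > 0$, cover $Z$ by open balls of radius $\eps$ with centers
$z_1,\ldots,z_k$. Let $\Del_i$ be the simplex spanned by the first $i$
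standard basis vectors $e_1,\ldots,e_i$ of $\R^k$. A partition of unity gives
a continuous map $\phi \colon Z \to \Del_k$ such that $\phi_i(z) > 0$ implies
$\del(z,z_i) < \eps$. Define continuous maps $\psi_i \colon \Del_i \to Z$ by
$\psi_1(e_1) := z_1$ and
\[
\psi_i((1-s)\lam + se_i) := c(\psi_{i-1}(\lam),z_i,s) \quad
\text{for $\lam \in \Del_{i-1}$, $s \in [0,1]$.}
\]
By induction, $\psi_k(\lam)$ lies in every closed ball containing
$\{z_i : \lam_i > 0\}$. Hence $\del(\psi_k(\phi(z)),z) \le \eps$ for all $z$.
By Brouwer's theorem, $\phi \circ T \circ \psi_k$ has a fixed point $\lam$,
and $z := \psi_k(\lam)$ satisfies $\del(z,Tz) \le \eps$. The result follows by
compactness.
\end{proof}

\begin{Prop} \label{Prop:equivariant}
Let $X$ be a proper metric space with a nonexpansive bicombing, and let
$\beta_1,\ldots,\beta_n$ be commuting isometries of $X$. Then $X$ has a
reversible nonexpansive bicombing that is preserved by
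$\beta_1,\ldots,\beta_n$.
\end{Prop}

\begin{proof}
Let $\cB$ be the set of reversible nonexpansive bicombings on $X$, which is
non-empty by Lemma~\ref{Lem:reversible}. Choose a dense sequence of points
$w_j = (x_j,y_j,t_j)$ in $X \times X \times [0,1]$, and put
\[
\del(\sig,\tau) := \sup_{j \ge 1}
\frac{d(\sig(w_j),\tau(w_j))}{j\,(1 + d(x_j,y_j))}.
\]
The $j$th term is at most $1/j$, and the elements of $\cB$ are uniformly
Lipschitz on bounded sets. So $\del$ metrizes pointwise convergence, and
$\cB$ is compact by the Arzel\`a--Ascoli theorem. Every isometry $\gam$ of $X$
acts continuously on $\cB$ by
$(\gam\sig)(x,y,t) := \gam\sig(\gam^{-1}x,\gam^{-1}y,t)$.

Let $\cB_i$ be the closed set of bicombings in $\cB$ fixed by
$\beta_1,\ldots,\beta_i$, with $\cB_0 = \cB$. Suppose that $i < n$ and that
$\cB_i$ contains an element $\rho$. For $\sig,\tau \in \cB_i$ and
$s \in [0,1]$ define
\[
c(\sig,\tau,s)(x,y,t) := \rho\bigl(\sig_{xy}(t),\tau_{xy}(t),s\bigr).
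\]
Since $\rho$ is nonexpansive, this is a $d(x,y)$-Lipschitz curve in $t$ from
$x$ to $y$, hence a constant speed geodesic. The bicombing $c(\sig,\tau,s)$
is nonexpansive, reversible, and fixed by $\beta_1,\ldots,\beta_i$, so it
belongs to $\cB_i$. The map $c$ is continuous, and it satisfies the condition
on balls in Lemma~\ref{Lem:schauder} by~\eqref{eq:ball}. As $\beta_{i+1}$
commutes with $\beta_1,\ldots,\beta_i$, it maps $\cB_i$ into itself and
therefore has a fixed point there. By induction, $\cB_n$ is non-empty.
\end{proof}

For finite groups we use the classical normal structure argument
of Brodskii and Milman~\cite{BroM}. The bicombing need not be equivariant.

\begin{Lem} \label{Lem:finite}
Every isometric action of a finite group on a non-empty proper metric space
with a nonexpansive bicombing $\sig$ has a fixed point.
\end{Lem}

\begin{proof}
Consider the non-empty invariant sets that are intersections of closed balls.
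Such sets exist (intersect large balls of equal radius centered at the points
of an orbit), and they are compact. By Zorn's lemma there is a minimal one,
$C$. Suppose that $C$ contains an orbit $\{o_1,\ldots,o_k\}$ of diameter
$\Del > 0$. We construct points $y_1,\ldots,y_k \in C$ such that
$d(y_i,o_j) \le \Del$ for all $j$, with strict inequality for $j \le i$.
Put $y_1 := o_1$ and $y_{i+1} := \sig(y_i,o_{i+1},t)$ for a small $t > 0$.
By~\eqref{eq:ball}, $y_{i+1} \in C$ and the weak inequalities persist. So do
the strict ones if $t$ is small enough, and
$d(y_{i+1},o_{i+1}) \le (1-t)\Del < \Del$. Thus
$r := \max_j d(y_k,o_j) < \Del$. Intersecting $C$ with the closed balls of
radius $r$ around the $o_j$, we get a set of the same kind that contains
$y_k$ but not the whole orbit. This contradicts minimality, so all points of
$C$ are fixed.
\end{proof}


\section{Flat tori} \label{Sect:tori}

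Let $a \mapsto \alpha_a$ be an isometric action of $\Z^n$ on a metric space
$X$. By subadditivity, the limit
\begin{equation} \label{eq:stable}
\|a\| := \lim_{k \to \infty} \frac1k\, d(x,\alpha_{ka}x)
\end{equation}
exists. It is independent of $x \in X$, and $\|a\| \le d(x,\alpha_ax)$ for
all $x$. We have $\|a+b\| \le \|a\| + \|b\|$ and $\|ka\| = |k|\,\|a\|$ for
$k \in \Z$, so $\|\cdot\|$ extends uniquely to a seminorm on $\R^n$. For an
action of a given type, this is the norm in question. For $x \in X$ we let
\[
F_x \colon \R^n \to X, \quad F_x(p) := \alpha_{\lfloor p \rfloor}x,
\]
where the integer part is taken in each coordinate. This map is equivariant.

\begin{Lem} \label{Lem:approx}
Let $\Z^n$ act by isometries on a proper metric space $X$ with a nonexpansive
bicombing.
\begin{enumerate}
\item[\rm (1)]
For every finite set $S \sub \Q^n$ and every $\eps > 0$ there is an
equivariant map $F \colon \R^n \to X$ with $D(F,u) \le \|u\| + \eps$ for all
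$u \in S$.
\item[\rm (2)]
If $f \colon \R^n \to X$ is equivariant and $d(f(p),f(q)) \le \|p-q\|$ for
all $p,q$, then equality holds for all $p,q$.
\end{enumerate}
\end{Lem}

\begin{proof}
Fix $x \in X$ and $u \in \Q^n$, and let $N \ge 1$ be an integer with
$Nu \in \Z^n$. For $M \ge 1$ and $k := \lfloor M/N \rfloor$, the vector
$\lfloor p + Mu \rfloor - \lfloor p \rfloor - kNu$ lies in a finite subset of
$\Z^n$ that is independent of $p$ and $M$. Hence
\[
D(F_x,Mu) \le d(x,\alpha_{kNu}x) + O(1) = M\|u\| + o(M) \quad (M \to \infty).
\]
By Proposition~\ref{Prop:equivariant} we may assume that the bicombing is
reversible and $\Z^n$-equivariant. Now~(1) follows by applying
Proposition~\ref{Prop:averaging} to $F_x$, the vectors in $S$, and a large
power $M$ of $2$.

For~(2), with $u$ and $N$ as before,
\[
N\|u\| \le d(f(p),\alpha_{Nu}f(p)) = d(f(p),f(p+Nu))
\le d(f(p),f(p+u)) + (N-1)\|u\|.
\]
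This is the claim for $q - p \in \Q^n$, and the general case follows by
continuity.
\end{proof}

In particular, $\|a\| = \inf_x d(x,\alpha_ax)$ for $a \in \Z^n$.
To pass to a limit in~(1) we use the ambient group in the standard way
(compare Lemma~4.3 in~\cite{DesL}).

\begin{proof}[Proof of Theorem~\ref{Thm:torus}]
Fix an isomorphism $a \mapsto \alpha_a$ from $\Z^n$ onto $A$. Let
$S_1 \sub S_2 \sub \dots$ be finite sets with union $\Q^n$, where $S_1$
contains $b_1,\ldots,b_n$. By Lemma~\ref{Lem:approx}(1) there are equivariant
maps $F_k \colon \R^n \to X$ with $D(F_k,u) \le \|u\| + \frac1k$ for
$u \in S_k$. Choose $\gam_k \in \Gam$ such that the points $\gam_kF_k(0)$
lie in a fixed compact set. The element $\gam_k\alpha_{b_i}\gam_k^{-1}$ moves
$\gam_kF_k(0)$ by at most $\|b_i\| + 1$. Since the action is proper, we may
pass to a subsequence along which these elements are independent of $k$, for
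$i = 1,\ldots,n$. If $\gam$ is any one of the remaining $\gam_k$, then every
$\gam^{-1}\gam_k$ commutes with $A$. Replacing $F_k$ by
$\gam^{-1}\gam_k \circ F_k$, we may therefore assume that the sequence
$F_k(0)$ is bounded. Then so is $F_k(u)$ for every $u \in \Q^n$, and a
subsequence converges pointwise on $\Q^n$. The limit extends to an equivariant
map $f \colon \R^n \to X$ with $d(f(p),f(q)) \le \|p-q\|$.

If $\|v\| = 0$ for some $v \ne 0$, then the infinitely many $a \in \Z^n$
within Euclidean distance $\sqrt{n}$ of the line $\R v$ have bounded seminorm.
As $d(f(0),\alpha_af(0)) \le \|a\|$, this contradicts properness. So
$\|\cdot\|$ is a norm. By Lemma~\ref{Lem:approx}(2), the non-empty set $\cF$
of all equivariant $1$-Lipschitz maps $(\R^n,\|\cdot\|) \to X$ consists of
isometric embeddings. It remains to find one with $H$-invariant image.

For $h \in H$ define $L_h \in \mathrm{GL}_n(\Z)$ by
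$h\alpha_ah^{-1} = \alpha_{L_ha}$. By~\eqref{eq:stable}, $L_h$ preserves the
norm. Choose a map $\tau \colon H \to \Z^n$ with
$\tau(\alpha_ag) = a + \tau(g)$ for all $a$ and $g$. The vector
$\tau(hg) - L_h\tau(g)$ depends only on $h$ and the coset $Ag$; let $c(h)$ be
its mean over the finitely many cosets. Then $c(hh') = c(h) + L_hc(h')$ and
$c(\alpha_a) = a$. So $h \cdot p := L_hp + c(h)$ is an isometric action of
$H$ on $(\R^n,\|\cdot\|)$ with $\alpha_a \cdot p = p + a$.

Equip $\cF$ with the metric $\sup_p d(f(p),g(p))$. By equivariance the
supremum may be taken over $[0,1]^n$, so $\cF$ is proper by the
Arzel\`a--Ascoli theorem. Let $\sig$ be an $A$-equivariant nonexpansive
bicombing on $X$, as in Proposition~\ref{Prop:equivariant}. For $f,g \in \cF$
and $t \in [0,1]$, the map $p \mapsto \sig(f(p),g(p),t)$ is equivariant, and
it is $1$-Lipschitz by~\eqref{eq:max}. This defines a nonexpansive bicombing
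on $\cF$. The group $H$ acts isometrically on $\cF$ by
$(hf)(p) := hf(h^{-1} \cdot p)$, and $A$ acts trivially.
By Lemma~\ref{Lem:finite}, the finite group $H/A$ fixes some $f \in \cF$.
Then $hf(p) = f(h \cdot p)$ for all $h \in H$ and $p \in \R^n$, and $f(\R^n)$
is the required flat.
\end{proof}


\section{Semi-simple actions} \label{Sect:semi-simple}

Without the group $\Gam$, the maps given by Lemma~\ref{Lem:approx}(1) may
escape to infinity. For a rational polytope this can be prevented, because
only finitely many directions have to be controlled.

\begin{proof}[Proof of Theorem~\ref{Thm:semi-simple}(1)]
Choose non-zero vectors $a_1,\ldots,a_r \in \Z^n$, among them
$b_1,\ldots,b_n$, such that $B$ is the convex hull of the points
$\pm a_i/\|a_i\|$. Let $x \in X$ be such that $d(x,\alpha_ax) = \|a\|$ for
all $a \in \Z^n$. Then $D(F_x,a_i) = \|a_i\|$.
By Proposition~\ref{Prop:equivariant} we may assume that the bicombing is
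reversible and $\Z^n$-equivariant. For a power $M$ of $2$, apply
Proposition~\ref{Prop:averaging} to $F_x$ and $u_i := a_i/M$. The set
$K = \{\sum_i t_ia_i : |t_i| \le 1\}$ does not depend on $M$. So we obtain
equivariant maps $G_M \colon \R^n \to X$ with
\[
D(G_M,a_i/M) \le \|a_i\|/M \quad \text{and} \quad
\sup_p d(G_M(p),F_x(p)) \le C_1,
\]
where $C_1$ is independent of $M$.

Let $u \in \frac1M\Z^n$. Write $u = \sum_i c_ia_i$ with
$\sum_i |c_i|\,\|a_i\| \le \|u\|$, and round each $c_i$ towards zero to a
number $c_i' \in \frac1M\Z$. Then $M(u - \sum_i c_i'a_i)$ belongs to the
finite set $K \cap \Z^n$, so it is a sum of a bounded number of the vectors
$\pm b_j$. Since $D(G_M,\cdot)$ is even and subadditive, it follows that
\[
D(G_M,u) \le \|u\| + C_2/M,
\]
where $C_2$ is independent of $u$ and $M$. As $X$ is proper, a subsequence of
the $G_M$ converges pointwise on the dyadic points of $\R^n$. The limit
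extends to an equivariant $1$-Lipschitz map on $\R^n$, which is an isometric
embedding by Lemma~\ref{Lem:approx}(2).
\end{proof}

The counterexamples are products of $\R^n$ with the hyperbolic plane, on which
$\Z^n$ acts by parabolic isometries. We choose the product metric so that the
parabolic motion is invisible along lattice vectors but not in some limit
direction.

\begin{proof}[Proof of Theorem~\ref{Thm:semi-simple}(2)]
By assumption, $B$ either has infinitely many extreme points or has an extreme
point that is not a real multiple of an integer vector. In both cases there is
a sequence of extreme points $v_j$ (constant in the second case), converging
to a unit vector $v$, such that for every $a \in \Z^n \sm \{0\}$ we have
$v_j = a/\|a\|$ for only finitely many $j$. Choose a linear function
$\chi \colon \R^n \to \R$ with $\chi(v) \ne 0$. Let $(\Hyp,\rho)$ be the upper
half-plane model of the hyperbolic plane, and put
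\[
\del(a) := \rho(i,\, i + \chi(a)) = 2 \operatorname{arsinh}(|\chi(a)|/2).
\]
Then $\del(a)/\|a\| \to 0$ as $\|a\| \to \infty$. Therefore
\[
E := (B \times \{0\}) \cup
\bigl\{ \|a\|^{-1}(a,\pm\del(a)) : a \in \Z^n \sm \{0\} \bigr\}
\]
is a compact subset of $\R^n \times \R$. It spans $\R^n \times \R$ and is
invariant under $(p,t) \mapsto (\pm p,\pm t)$. So its convex hull is the unit
ball of a norm $N$ for which $N(p,t)$ is even in $t$, hence non-decreasing
in $|t|$. Since $E$ projects into $B$, we have $N(p,t) \ge \|p\|$, and thus
\begin{equation} \label{eq:N}
N(a,\del(a)) = \|a\| \quad \text{for all $a \in \Z^n$.}
\end{equation}

Let $X := \R^n \times \Hyp$ with the metric
\[
d((p,z),(p',z')) := N(p - p',\,\rho(z,z')).
\]
This space is proper and homeomorphic to $\R^{n+2}$, and
$\R^n \times \Isom(\Hyp)$ acts transitively on it by isometries. The products
of affine segments with hyperbolic geodesics form a reversible and consistent
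bicombing that is equivariant under this group. It is conical, because $\rho$
is convex along pairs of geodesics and $N$ is convex and non-decreasing in
$|t|$. We let $\Z^n$ act by
\[
\alpha_a(p,z) := (p + a,\, z + \chi(a)).
\]
By~\eqref{eq:N}, $d(x,\alpha_ax) = \|a\|$ for $x = (0,i)$, so this action is
of type $\|\cdot\|$.

For an extreme point $e$ of $B$, let $s(e) := \max\{|t| : (e,t) \in E\}$.
If $N(e,t) \le 1$, then $(e,t)$ is a convex combination of points of $E$.
Their first components lie in $B$ and hence equal $e$, so $|t| \le s(e)$.
For every $\eps > 0$, only finitely many $a$ satisfy $\del(a)/\|a\| > \eps$.
By the choice of the $v_j$, this implies that $s(v_j) \to 0$.

Suppose now that $f = (f_1,f_2) \colon (\R^n,\|\cdot\|) \to X$ is an
equivariant isometric embedding. Let $e$ be an extreme point of $B$, and let
$t > 0$. The continuous map $p \mapsto (f_1(p+te) - f_1(p))/t$ takes values
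in $B$. Its mean over $[0,1]^n$ is $e$, because $f_1(p) - p$ is
$\Z^n$-periodic. As $e$ is extreme, the map is constant with value $e$.
Consequently,
\[
N\bigl(e,\, \rho(f_2(0),f_2(te))/t\bigr) = d(f(0),f(te))/t = 1,
\]
and so $\rho(f_2(0),f_2(te)) \le t\,s(e)$. Taking $e = v_j$ and letting
$j \to \infty$, we conclude that $f_2(tv) = f_2(0)$ for all $t > 0$. On the
other hand, $\operatorname{Re} f_2 - \chi$ is continuous and $\Z^n$-periodic,
hence bounded, whereas $\chi(tv) = t\chi(v)$ is unbounded. This is a
contradiction.
\end{proof}

If $\Z^n$ acted by translations on some embedded normed space in this $X$,
then by~\eqref{eq:stable} the translation vectors would define an equivariant
isometric embedding of $(\R^n,\|\cdot\|)$. So there is no such subspace.
Taking the Euclidean norm on $\R^2$, we see that the proper cocompact action
in Theorem~\ref{Thm:torus}, or in Theorem~1.2 of~\cite{DesL}, cannot be
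replaced by a proper semi-simple action, even on a homogeneous space of
dimension four.


\end{document}
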